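\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title[Classification of parametric Galois extensions]{The classification of parametric Galois extensions over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

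\begin{abstract}
Let $k$ be a number field and $E/k(T)$ a regular Galois extension. Let $H$ be a subgroup of its Galois group which occurs as a Galois group over $k$ and has a non trivial solvable normal subgroup. We give a necessary and sufficient condition for infinitely many Galois extensions of $k$ of group $H$ to be missing from the specializations of $E/k(T)$. The condition always holds in genus at least $2$. We deduce that, with no assumption on the group, a regular Galois extension of $\Q(T)$ is parametric if and only if it is generic, and we determine the finite groups of parametric dimension one over every number field.
\end{abstract}

\maketitle

\section{Presentation}

Let $k$ be a number field and $E/k(T)$ a $k$-regular Galois extension of group $G \neq \{1\}$. By Hilbert's irreducibility theorem, infinitely many Galois extensions of $k$ of group $G$ are specializations of $E/k(T)$. This paper studies when all of them are.

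Call a Galois extension of group $H$ an \emph{$H$-extension}. Following Legrand \cite[\S2]{Leg13}, say that $E/k(T)$ is \emph{$H$-parametric over $k$}, for a subgroup $H \subset G$, if every $H$-extension of $k$ is one of its specializations. It is \emph{parametric over $k$} if this holds for every subgroup $H$, and \emph{generic} if it is parametric over every field containing $k$.

The main result of \cite{Leg13} (theorem 4.2 and its addendum) gives two sufficient conditions, the Branch Point Hypothesis and the Inertia Hypothesis, for the following conclusion:

\medskip\noindent
(non $H$-parametricity) \emph{infinitely many $H$-extensions of $k$ are not specializations of $E/k(T)$.}

\medskip\noindent
Both compare $E/k(T)$ with a second regular extension, and both recognize a missing extension by its ramification at one prime. Over number fields, we replace them by a necessary and sufficient condition on $E/k(T)$ alone.

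\subsection{Main result}
Let $X$ be the smooth projective curve with function field $E$.

\begin{main}\label{T1}
Let $H \subset G$ be a subgroup which is a Galois group over $k$ and has a non trivial solvable normal subgroup. Then {\rm(non $H$-parametricity)} holds if and only if neither of the following conditions does:
\begin{itemize}
\item[(a)] $X \simeq \PP^1_k$ and some subgroup of $G$ isomorphic to $H$ acts on $X$ through a two-dimensional linear representation over $k$;
\item[(b)] $H \simeq \Z/2\Z$, the curve $X$ is an elliptic curve over $k$ with $-1 \in G$, and all but finitely many of its quadratic twists have positive rank.
\end{itemize}
In particular, {\rm(non $H$-parametricity)} holds whenever $X$ has genus at least $2$.
\end{main}

The group $H$ is automatically a Galois group over $k$ if $H=G$ (Hilbert) or if $H$ is solvable (Shafarevich \cite[(9.6.1)]{NSW}). Condition (b) never holds over $\Q$. Under the Birch and Swinnerton-Dyer conjecture, it does hold for some curves over other number fields \cite{DD09}, \cite[theorem 1.5]{DKLN21}.

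\subsection{Applications}
In \S6 we classify the parametric extensions, with no assumption on the group.

\begin{main}\label{T2}
{\rm(1)} The extension $E/k(T)$ is parametric over $k$ if and only if either it is generic or, up to a M\"obius transformation of $T$, one has $E=k(T)(\sqrt{f(T)})$ with $f$ a separable cubic such that $dY^2=f(T)$ has a solution in $k^2$ with $Y \neq 0$ for every $d \in k^\times$.

{\rm(2)} If $k=\Q$, then $E/\Q(T)$ is parametric if and only if, up to a M\"obius transformation of $T$, it is the splitting extension of one of the polynomials
$$Y^2-T, \qquad Y^3-TY^2+(T-3)Y+1, \qquad Y^3+TY+T.$$
If $G$ has a non trivial solvable normal subgroup, the same holds with ``$G$-parametric'' in place of ``parametric''.
\end{main}

Allowing finitely many extensions gives no further group.

\begin{main}\label{T3}
Let $G$ be a non trivial finite group. Each of the following conditions implies that $G$ has a one parameter generic polynomial over $k$.

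{\rm(1)} The group $G$ is a Galois group over $k$, it has a non trivial solvable normal subgroup, and all but finitely many $G$-extensions of $k$ are specializations of members of a finite set of $k$-regular Galois extensions of $k(T)$.

{\rm(2)} All Galois extensions of $k$ whose group embeds into $G$ are specializations of members of a finite set of Galois extensions, regular or not, of one variable function fields over $k$.
\end{main}

The groups with such a polynomial are known \cite[theorem 2.5]{DKLN21}. With $\zeta_n$ a primitive $n$-th root of unity, they are $\Z/n\Z$ for $n$ even and $\zeta_n \in k$, and $\Z/n\Z$ and the dihedral group of order $2n$ for $n \geq 3$ odd and $\zeta_n+\zeta_n^{-1} \in k$. Thus $\Z/2\Z$, $\Z/3\Z$ and $S_3$ are the only non trivial solvable groups $G$ with a $G$-parametric extension over $\Q$. In the language of \cite{KN22}, part (2) says that parametric dimension one is equivalent to essential dimension one, for every finite group and every number field.

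\subsection{Earlier work}
K\"onig and Legrand \cite{KL18} proved that many groups have no finite parametric set. They fix a quotient extension and apply Faltings' theorem to a quotient of $X$. This needs a suitable proper quotient group, so it does not reach groups such as $\Z/5\Z$. K\"onig, Legrand and Neftin \cite{KLN19} found a local obstruction coming from non cyclic abelian subgroups. K\"onig and Neftin \cite[appendix A]{KN21} narrowed down the groups of parametric dimension one, without completing the list. The generic extensions were listed by D\`ebes, K\"onig, Legrand and Neftin \cite{DKLN21}, who asked whether the classification of parametric extensions over a number field is the same. Density results for extensions with many branch points were obtained in \cite{KL21} under the abc conjecture.

The closest work is that of Barcau and \c{T}urca\c{s} \cite{BT26}. They prove that a curve of genus at least $2$ has new points over only a density zero set of quadratic extensions. This contains the case of theorem \ref{T1} where $H=\Z/2\Z$ and the genus is at least $2$, in a stronger quantitative form.

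\subsection{The method}
The main step is theorem \ref{core}: if a Galois module $A$ of prime exponent acts on finitely many curves of genus at least $2$, then infinitely many classes in $H^1(k,A)$ twist them all into curves with only trivial rational points. As in \cite{BT26}, and in the tradition of \cite{HB93}, we label the ramified primes by branch points, count the labellings allowed by descent, and turn to Faltings' theorem when few labels occur. Two further ingredients handle every prime and every Galois action. The descent is iterated along a finite tree of \'etale covers. Character sum estimates are replaced by a pigeonhole argument, which controls the residue symbols between conjugate primes (the \emph{spins} of \cite{FIMR13}). Local obstructions alone cannot give theorem \ref{T1}; see corollary \ref{hasse}.

We do not settle $H$-parametricity for groups $H$ with no non trivial solvable normal subgroup, such as the Monster. Our method needs an abelian normal subgroup to produce new $H$-extensions from a given one. Theorem \ref{T1} does hold for these groups under a standard approximation conjecture (addendum \ref{sets}).

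\section{Basics on twists}

Let $\Gamma_k$ be the absolute Galois group of $k$. For a place $v$, let $I_v \subset \Gamma_v \subset \Gamma_k$ be an inertia group and a decomposition group. A cohomology class is \emph{trivial} (resp.\ \emph{unramified}) at $v$ if its restriction to $\Gamma_v$ (resp.\ $I_v$) is trivial. For a finite module $M$, only finitely many classes in $H^1(k,M)$ are unramified outside a given finite set of places (Hermite). Curves are smooth, projective and geometrically integral over $k$.

\subsection{Twisted curves}
Let $M$ be a finite group with a continuous action of $\Gamma_k$. An \emph{$M$-curve} is a curve $X$ with a faithful action of $M$ on $X_{\kb}$ such that $\sigma(mx)=\sigma(m)\sigma(x)$ for $\sigma \in \Gamma_k$. Groups named $G$ or $H$ always carry the trivial action. A point of $X(\kb)$ is \emph{free} if its stabilizer is trivial. All stabilizers are cyclic, and only finitely many points are not free.

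For a cocycle $\eta:\Gamma_k \to M$, the \emph{twist} $X^\eta$ is the form of $X$ on whose points $\sigma$ acts by $x \mapsto \eta(\sigma)\sigma(x)$. Let $y$ be a $k$-point of $X/M$ which is not a branch point, and $x$ a point above it. The relation $\eta(\sigma)\sigma(x)=x$ defines a cocycle, whose class in $H^1(k,M)$ we denote by $X_y$. The set $\C(X)$ of all classes $X_y$ is the set of classes $\eta$ such that $X^\eta$ has a free $k$-point.

An $H$-curve is \emph{linear} if it is equivariantly isomorphic to $\PP(V)$ for a two-dimensional representation $V$ of $H$ over $k$. By Hilbert's theorem 90, all twists of a linear curve, over all fields containing $k$, are projective lines.

\subsection{Specializations}
Let $X$ be a $G$-curve. For an injective homomorphism $j:H \to G$, write $X_j$ for $X$ viewed as an $H$-curve through $j$. The following is a form of the twisting lemma of D\`ebes \cite{Deb99}.

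\begin{lemma}\label{twist}
Let $\varphi:\Gamma_k \to H$ be an epimorphism and $F$ the fixed field of its kernel. Then $F/k$ is a specialization of $k(X)/k(X)^G$ if and only if, for some $j$, the curve $X_j^\varphi$ has a $k$-point which is free for $G$.
\end{lemma}

\begin{proof}
Let $x$ be a free point above a $k$-point $y$ of $X/G$. The specialization at $y$ is $k(x)$, the fixed field of the kernel of the homomorphism $\psi$ defined by $\psi(\sigma)\sigma(x)=x$. It equals $F$ if and only if $\psi=j \circ \varphi$ for some injective $j$.
\end{proof}

In particular, if $X$ is a linear $G$-curve, then $k(X)/k(X)^G$ is generic.

\subsection{Ramification}
The next lemma contains what we need of the specialization theorems of \cite{Bec91} and \cite{KLN19}.

\begin{lemma}\label{local}
Let $X$ be an $M$-curve. There is a finite set $S(X)$ of places, containing the archimedean ones and those where the action of $\Gamma_k$ on $M$ ramifies, with the following property. Let $v \notin S(X)$ and let $\eta:\Gamma_v \to M$ be a cocycle with $\eta(I_v) \neq \{1\}$ and $X^\eta(k_v) \neq \emptyset$. Then some point $x_0 \in X(\kb)$ is fixed by $\eta(I_v)$ and satisfies $\eta(\sigma)\sigma(x_0)=x_0$ for all $\sigma \in \Gamma_v$.
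\end{lemma}

\begin{proof}
Spread out $X$ and the action of $M$ to a smooth projective model outside a finite set $S(X)$. The fixed scheme of each $m \neq 1$ has finite generic fibre. So, after enlarging $S(X)$, reduction at $v \notin S(X)$ maps the non free points of $X$ bijectively onto those of the special fibre, and preserves their stabilizers.

The reduction $\bar x$ of a point of $X^\eta(k_v)$ is fixed by the twisted action of $\Gamma_v$. As $I_v$ acts trivially on the special fibre, $\eta(I_v)$ fixes $\bar x$. Hence $\bar x$ is the reduction of a unique non free point $x_0$, with the same stabilizer. The twisted action permutes the non free points, so it fixes $x_0$.
\end{proof}

\subsection{Approximation}\label{approx}
Consider the following condition on a finite group $H$.

\medskip\noindent
(WA/$k$) \emph{There is a finite set $S_0$ of places with this property: given a finite set $\Sigma$ of primes outside $S_0$ and homomorphisms $\varphi_v:\Gamma_v \to H$ $(v \in \Sigma)$, some homomorphism $\varphi:\Gamma_k \to H$ is conjugate to $\varphi_v$ on $\Gamma_v$ for each $v \in \Sigma$.}

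\medskip\noindent
By \cite{DLN17}, it holds if $H$ is built from the trivial group by successive split extensions with abelian kernel. A conjecture of Colliot-Th\'el\`ene implies that it always holds (see \cite[\S1]{KN22}).

\begin{lemma}\label{jordan}
Let $k'/k$ be a finite Galois extension.

{\rm(1)} Let $\varphi_0:\Gamma_k \to H$ satisfy $\varphi_0(\Gamma_{k'})=H$. There is a finite set of primes such that every $\varphi:\Gamma_k \to H$ which is locally conjugate to $\varphi_0$ at these primes satisfies $\varphi(\Gamma_{k'})=H$.

{\rm(2)} In {\rm(WA/$k$)}, one may require that $\varphi(\Gamma_{k'})=H$.
\end{lemma}

\begin{proof}
By Jordan's theorem, no proper subgroup of $H$ meets every conjugacy class. So it suffices that, for each class, $\varphi$ be unramified with Frobenius in that class at some prime which splits completely in $k'$. In (1), Chebotarev's theorem provides such primes for $\varphi_0$. In (2), add these local conditions to the given ones.
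\end{proof}

\section{First cases: genus 0 and 1}

\subsection{Local obstructions}

\begin{definition}
An $H$-curve $X$ is \emph{obstructed} if either no twist of $X$ has a $k$-point or, for infinitely many primes $v$, there is $\varphi_v:\Gamma_v \to H$ with $X^{\varphi_v}(k_v)=\emptyset$.
\end{definition}

\begin{lemma}\label{obs}
Let $\ell$ be a prime number. An $H$-curve $X$ is obstructed in each of these cases:

{\rm(1)} $H$ contains $(\Z/\ell\Z)^2$;

{\rm(2)} $H$ contains an element $h$ of order $\ell$, and some $\tau \in \Gamma_{k(\mu_\ell)}$ fixes none of the fixed points of $h$. This includes the case where $h$ has no fixed point.
\end{lemma}

\begin{proof}
Let $K/k$ be a finite Galois extension containing $\mu_\ell$ over which all non free points are rational. We use primes $v \nmid \ell$ outside $S(X)$ and unramified in $K$.

(1) This is the obstruction of \cite{KLN19}. Take $v$ split completely in $K$, and $\varphi_v$ with image $(\Z/\ell\Z)^2$. Then $\varphi_v$ is ramified. If $X^{\varphi_v}(k_v) \neq \emptyset$, the point $x_0$ of lemma \ref{local} is fixed by $\Gamma_v$, hence by the image of $\varphi_v$. But stabilizers are cyclic.

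(2) Take $v$ whose Frobenius in $K/k$ is $\tau|_K$. As $\mu_\ell \subset k_v$, there is a ramified $\varphi_v$ with image $\langle h \rangle$. The point $x_0$ of lemma \ref{local} would be fixed by $h$, and so by $\Gamma_v$, contrary to the choice of $\tau$.
\end{proof}

\begin{proposition}\label{small}
Let $H$ be a non trivial finite group and $X$ an $H$-curve of genus at most $1$.

{\rm(1)} If $X$ has genus $0$ and is not obstructed, then it is linear.

{\rm(2)} If $X$ has genus $1$ and is not obstructed, then $H$ is cyclic of order $n \in \{2,3,4,6\}$, it acts faithfully on the Jacobian of $X$, and $\zeta_n \in k$. If $n=2$, then $H$ fixes a $k$-point of $X$.

{\rm(3)} If $H \not\simeq A_5$, then {\rm(WA/$k$)} holds for $H$.
\end{proposition}

\begin{proof}
(1) We first show that a Sylow $2$-subgroup $P$ of $H$ fixes a $k$-point. As a subgroup of $\mathrm{PGL}_2(\kb)$, it is cyclic or dihedral, hence cyclic by lemma \ref{obs}(1). If $P \neq \{1\}$, it has two fixed points, which are those of its involution. They are rational by lemma \ref{obs}(2). If $P=\{1\}$, a $k$-point on a twist gives a point of odd degree on the conic $X$, so $X(k) \neq \emptyset$.

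The $H$-orbit of a $k$-point fixed by $P$ is an $H$-invariant divisor $D$ of odd degree $2u+1$. The line bundle $\mathcal{O}(D) \otimes \omega_X^{\otimes u}$ is $H$-linearized and has degree $1$. Its sections identify $X$ with a linear curve.

(2) By lemma \ref{obs}(2), $H$ contains no non trivial translation. So it acts faithfully on the Jacobian, and on the line of regular differentials. This gives the first assertions. Suppose $n=2$ and none of the four fixed points is rational. They form either one Galois orbit or two orbits of size $2$. In both cases some element of $\Gamma_k$ fixes none of them, which contradicts lemma \ref{obs}(2).

(3) In genus $0$, the group $H$ is cyclic, dihedral, $A_4$ or $S_4$. In genus $1$, let $N$ be the abelian normal subgroup of translations in $H$. Then $H/N$ is cyclic. If it is non trivial, a lift $h$ of a generator has a fixed point, so $H=N \rtimes \langle h \rangle$. In each case \cite{DLN17} applies.
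\end{proof}

\subsection{Twists of rank zero}
The proof of the next result follows the method of Mazur and Rubin \cite{MR10} for lowering Selmer ranks.

\begin{proposition}\label{cm}
Let $J/k$ be an elliptic curve and $\mu \subset \mathrm{Aut}_k(J)$ a subgroup of order $n \in \{3,4,6\}$. There are infinitely many epimorphisms $\varphi:\Gamma_k \to \mu$ such that $J^\varphi$ and $J^{\varphi^{-1}}$ both have rank $0$.
\end{proposition}

\begin{proof}
The case $n=6$ follows from the case $n=3$, applied to a non trivial quadratic twist of $J$. So assume $n \in \{3,4\}$. The action on differentials identifies $\mu$ with $\mu_n \subset k$.

\smallskip\noindent
\emph{Step 1: Selmer groups.} Let $\zeta$ generate $\mu$ and set $\lambda=1-\zeta \in \mathrm{End}_k(J)$. Its degree is $\ell=3$ if $n=3$, and $\ell=2$ if $n=4$. Its kernel $B$ is the set of points fixed by $\mu$. Hence $B$ is also, as a Galois module, the kernel of $\lambda$ on each twist $J^\varphi$. Let $\LL_v(\varphi) \subset H^1(k_v,B)$ be the Kummer image of $J^\varphi(k_v)/\lambda J^\varphi(k_v)$, and let $\Sel(\varphi) \subset H^1(k,B)$ be the Selmer group defined by these conditions. Then
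$$\dim \Sel(\varphi) \geq \dim J^\varphi(k)/\lambda J^\varphi(k) = \mathrm{rank}_{\Z[\zeta]}\, J^\varphi(k)+\dim B(k),$$
with dimensions taken over $\F_\ell$. So it suffices to obtain $\dim \Sel(\varphi^{\pm 1}) \leq \dim B(k)$.

The dual of $\lambda$ is $-\zeta^{-1}\lambda$, which differs from $\lambda$ by an automorphism. Hence the Weil pairing makes $B$ self-dual, and each $\LL_v(1)$ is orthogonal to itself for the local Tate pairing \cite[chapter I]{Mil06}.

\smallskip\noindent
\emph{Step 2: choice of $\varphi$.} Let $S$ be any finite set of places containing the archimedean ones, those above $6$ and those of bad reduction. Set $m=\dim \Sel(1)$ and $K=k(B)$. Either $K=k$, or $\ell=3$ and $[K:k]=2$. So restriction embeds $\Sel(1)$ in $\mathrm{Hom}(\Gamma_K,B)$. By Chebotarev's theorem, there are distinct primes $p_1,\dots,p_m \notin S$, split in $K$, such that no non zero element of $\Sel(1)$ is trivial at all of them.

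Take a modulus supported on $S$ such that elements congruent to $1$ are $n$-th powers at every place of $S$. Let $C$ be its ray class group modulo $n$-th powers. Choose a further prime $p_0 \notin S$ such that $p_0p_1 \cdots p_m$ is trivial in $C$. If $K \neq k$, then $C$ has odd order, so we may also take $p_0$ inert in $K$. In both cases $\dim B(k_{p_0})=\dim B(k)$.

Set $\T=\{p_0,\dots,p_m\}$. We obtain $d \in k^\times$ which is an $n$-th power at the places of $S$, and whose valuation modulo $n$ is $1$ on $\T$ and $0$ at the other primes. Let $\varphi$ be the Kummer character of $d$ or of $d^{-1}$. It is trivial at $S$, totally ramified at $\T$ and unramified elsewhere. Hence $\LL_v(\varphi)=\LL_v(1)$ for $v \notin \T$.

\smallskip\noindent
\emph{Step 3: the primes of $\T$.} Let $p \in \T$. Then $\LL_p(1)$ is the unramified subgroup $H^1_{\rm ur}(k_p,B)$. We claim that it meets $\LL_p(\varphi)$ trivially.

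Let $k_1/k_p$ be finite and unramified. View a point of $J^\varphi(k_1)$ as a geometric point of $J$. Since $\varphi(I_p)=\mu$, its reduction is fixed by $\mu$, and so is the reduction of a unique point of $B$. Hence $J^\varphi(k_1)=B(k_1) \oplus N(k_1)$, where $N(k_1)$ consists of the points reducing to $0$. As $p \nmid \ell$, the map $\lambda$ is bijective on $N(k_1)$, so $\lambda J^\varphi(k_1)=N(k_1)$. Thus a point of $J^\varphi(k_p)$ which is divisible by $\lambda$ over $k_1$ is already divisible over $k_p$. This proves the claim.

\smallskip\noindent
\emph{Step 4: conclusion.} Set $V=\bigoplus_{p \in \T} H^1_{\rm ur}(k_p,B)$, of dimension $m+\dim B(k)$. The local pairings at $\T$ define a map $\Sel(\varphi) \to V^*$. An element of its kernel is unramified at $\T$, hence trivial at $\T$ by step 3. It therefore lies in $\Sel(1)$, and vanishes by the choice of $p_1,\dots,p_m$. So the map is injective.

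For $\beta \in \Sel(\varphi)$ and $u \in \Sel(1)$, the local pairings of $\beta$ and $u$ sum to zero, and those outside $\T$ vanish. Hence the image of $\Sel(\varphi)$ annihilates the image of $\Sel(1)$ in $V$, which has dimension $m$. This gives $\dim \Sel(\varphi) \leq \dim B(k)$. Enlarging $S$ produces infinitely many $\varphi$.
\end{proof}

\section{Twists in genus at least 2}

\subsection{General result}

\begin{theorem}\label{core}
Let $A$ be a non zero finite $\Gamma_k$-module killed by a prime number $\ell$, and let $X_1,\dots,X_q$ be $A$-curves of genus at least $2$. Let $\Sigma$ be a finite set of places and $k'/k$ a finite extension. There are infinitely many classes $\xi \in H^1(k,A)$ such that:

{\rm(1)} none of the twists $X_1^\xi,\dots,X_q^\xi$ has a free $k$-point;

{\rm(2)} $\xi$ is trivial at every place of $\Sigma$;

{\rm(3)} every place at which $\xi$ ramifies splits completely in $k'$.
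\end{theorem}

The classes $\xi$ are built from the prime elements of \S\ref{primes}. The case $\dim A \geq 2$ is treated in \S\ref{noncyclic}, and the main case $|A|=\ell$ in \S\S\ref{tree}--\ref{end}.

\subsection{Prime elements}\label{primes}
Let $L/k$ be a finite Galois extension of group $\Delta$, containing $k'$ and a primitive $\ell$-th root of unity $\zeta$. Let $S$ be a finite set of places containing $\Sigma$, the archimedean places, those above $\ell$ and those ramified in $L$. Both $L$ and $S$ will be specified later.

\subsubsection{Classes attached to prime elements}
Call $\pi \in \mathcal{O}_L$ \emph{admissible} if it generates a prime ideal lying over a prime $p \notin S$ of $k$ which splits completely in $L$, and if it is an $\ell$-th power at every place of $L$ above $S$. Every ray class of $L$ contains infinitely many primes of degree one. Hence every invertible residue class modulo an ideal prime to $S$ contains admissible elements lying over infinitely many primes of $k$.

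Let $\kappa_\pi:\Gamma_L \to \F_\ell$ be the Kummer character of $\pi$ relative to $\zeta$. For $\sigma \in \Delta$, set $\kappa_\pi^\sigma(g)=\kappa_\pi(\sigma^{-1}g\sigma)$. This character is trivial above $S$ and is ramified exactly at $(\sigma\pi)$.

Let $M$ be a $\Gamma_k$-module killed by $\ell$ on which $\Gamma_L$ acts trivially. For $m \in M$, set
$$[m,\pi]=\mathrm{cores}_{L/k}(\kappa_\pi\, m) \in H^1(k,M).$$
This class is trivial at $S$ and unramified outside $p$. Its restriction to $\Gamma_L$ is the homomorphism
\begin{equation}\label{res}
\sum_{\sigma \in \Delta} \kappa_\pi^\sigma\, \sigma(m).
\end{equation}
Fix decomposition and inertia groups $I_\pi \subset D_\pi \subset \Gamma_L$ at $(\pi)$. They are also decomposition and inertia groups of $\Gamma_k$ at $p$. On $I_\pi$, the class $[m,\pi]$ equals $\kappa_\pi\, m$.

\subsubsection{Residue symbols}
Fix a Frobenius element $\Fr_\pi \in D_\pi$ with $\kappa_\pi(\Fr_\pi)=0$. Let $R$ be the space of functions $\Delta \to \F_\ell$. For admissible $\pi$ and $\pi'$, possibly equal, define $s(\pi,\pi') \in R$ by
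$$s(\pi,\pi')(\sigma)=\kappa_{\pi'}^\sigma(\Fr_\pi).$$
If $\pi$ and $\pi'$ lie over distinct primes of $k$, then $\zeta^{s(\pi,\pi')(\sigma)}$ is the $\ell$-th power residue symbol $\bigl(\frac{\pi'}{\sigma^{-1}\pi}\bigr)$. This has two consequences.

\smallskip\noindent
(i) \emph{Reciprocity.} Admissible elements are local $\ell$-th powers above $\ell$ and $\infty$, so
$$\Bigl(\frac{\pi'}{\sigma^{-1}\pi}\Bigr)=\Bigl(\frac{\sigma^{-1}\pi}{\pi'}\Bigr)=\sigma^{-1}\Bigl(\frac{\pi}{\sigma\pi'}\Bigr).$$
Thus $s(\pi,\pi')=s(\pi',\pi)^*$. Here $*$ is the involution of $R$ given by $s^*(\sigma)=\omega(\sigma)^{-1}s(\sigma^{-1})$, where $\sigma(\zeta)=\zeta^{\omega(\sigma)}$.

\smallskip\noindent
(ii) \emph{Extension.} Let $\pi_1,\dots,\pi_m$ be admissible elements over distinct primes of $k$, and let $t_1,\dots,t_m \in R$. There are admissible elements $\pi$, over infinitely many primes of $k$, with $s(\pi_i,\pi)=t_i$ for all $i$. Indeed, these are congruence conditions on $\pi$ modulo the distinct primes $(\sigma^{-1}\pi_i)$.

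\subsubsection{The diagonal symbols}
We cannot prescribe $s(\pi,\pi)$, but we can make it constant. An \emph{array with diagonal $\delta \in R$} is a matrix $(s_{ij})_{1 \leq i,j \leq r}$ with entries in $R$ such that $s_{ii}=\delta$ and $s_{ji}=s_{ij}^*$ for $i \neq j$. It is \emph{realized outside} a set $\T$ if there are admissible $\pi_1,\dots,\pi_r$, over distinct primes of $k$ not in $\T$, with $s(\pi_i,\pi_j)=s_{ij}$ for all $i,j$. The next proof is modelled on that of the pigeonhole property of the countable random graph \cite{Cam97}.

\begin{lemma}\label{ramsey}
There is $\delta \in R$ such that every array with diagonal $\delta$ is realized outside every finite set of primes.
\end{lemma}

\begin{proof}
Suppose not. For each $\delta \in R$, choose an array $(s^\delta_{ij})$ with diagonal $\delta$ and a finite set $\T_\delta$ outside which it is not realized. Go through the finitely many $\delta$ in some order. At stage $\delta$, add to $\T_\delta$ the primes below all elements chosen at earlier stages. Then choose $\pi_{\delta,1},\dots,\pi_{\delta,m_\delta}$ realizing the upper left $m_\delta \times m_\delta$ corner of $(s^\delta_{ij})$ outside $\T_\delta$, with $m_\delta \geq 0$ maximal. This corner is not the whole array.

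All the chosen elements lie over distinct primes. By (ii), there is an admissible $\pi$, over a new prime outside all the $\T_\delta$, such that $s(\pi_{\delta,i},\pi)=s^\delta_{i,m_\delta+1}$ for all $\delta$ and all $i \leq m_\delta$. For $\delta=s(\pi,\pi)$, property (i) shows that appending $\pi$ realizes a larger corner. This contradicts the maximality of $m_\delta$.
\end{proof}

\subsection{The case $\dim A \geq 2$}\label{noncyclic}
Choose $L$ such that $\Gamma_L$ acts trivially on $A$ and on the non free points of each $X_i$. Choose $S$ containing each $S(X_i)$. Let $a,a' \in A$ be linearly independent and let $\pi$ be admissible.

If $[a,\pi](\Fr_\pi) \notin \F_\ell\, a$, set $\xi=[a,\pi]$. Otherwise use (ii) to choose $\pi'$ such that $s(\pi,\pi')$ is the indicator function of $1 \in \Delta$, and set $\xi=[a,\pi]+[a',\pi']$. By \eqref{res}, in both cases $\xi(I_\pi)=\F_\ell\, a$ and $\xi(D_\pi)$ is not cyclic.

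If $X_i^\xi$ had a $k$-point, lemma \ref{local} would give a point fixed by $\xi(D_\pi)$, which is impossible. Conditions (2) and (3) hold by construction, and varying $\pi$ gives infinitely many classes.

\subsection{A finite tree of curves}\label{tree}
From now on $A=\F_\ell\, a$. Define $\chi:\Gamma_k \to \F_\ell^\times$ by $\sigma(a)=\chi(\sigma)a$.

Let $X$ be an $A$-curve of genus $g \geq 2$. Let $Y=X/A$ have genus $g_Y$, let $b$ be the number of geometric branch points of $X \to Y$, and let $U \subset Y$ be their complement. Then
\begin{equation}\label{RH}
2g-2=\ell(2g_Y-2)+b(\ell-1).
\end{equation}
Call $X$ \emph{terminal} if $g_Y \geq 2$ or $U(k)=\emptyset$. In that case $\C(X)$ is finite, by Faltings' theorem \cite{Fal83}. To each non terminal $X$ we attach the following data. Note that $b>0$ by \eqref{RH}.

\subsubsection{The descent cover}
Fix $y_0 \in U(k)$. Let $M=\pi_1(U_{\kb})^{\rm ab} \otimes \F_\ell$, a $\Gamma_k$-module of dimension $2g_Y+b-1$. The point $y_0$ splits $\pi_1(U) \to \Gamma_k$. So the corresponding cover of $Y_{\kb}$ descends to an $M$-curve $Z$ with $Z/M=Y$ and $Z_{y_0}=0$.

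The cover $X \to Y$ defines an equivariant surjection $\varepsilon:M \to A$. Over $U$, the $A$-torsors $X$ and $\varepsilon_*Z$ are geometrically isomorphic, so they differ by a class in $H^1(k,A)$. Evaluating at $y_0$ gives
\begin{equation}\label{push}
\varepsilon(Z_y)=X_y-X_{y_0} \qquad (y \in U(k)).
\end{equation}
Fix a finite set $S_X \supset S(Z)$ outside which $X_{y_0}$ is unramified.

The inertia subgroup of $M$ at a branch point $P$ is cyclic and maps onto $A$. Let $\gamma_P$ be its generator with $\varepsilon(\gamma_P)=a$. The standard presentation of $\pi_1(U_{\kb})$ shows that the $\gamma_P$ span a subspace of dimension $b-1$, and that any $b-1$ of them are linearly independent. The set $\Lambda=\{\gamma_P\}$ lies in the affine hyperplane $\A=\varepsilon^{-1}(a)$. Both $\Lambda$ and $\A$ are stable under the action
$$\sigma \cdot m=\chi(\sigma)^{-1}\sigma(m).$$
A \emph{flat} is a non empty affine subspace $W \subset \A$ which is stable under this action. Its linear span $M_W$ is a submodule of $M$, and $M_W \cap \A=W$.

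\subsubsection{Children}
Let $W$ be a flat \emph{contained in $\Lambda$}, and let $\theta \in H^1(k,M/M_W)$ be unramified outside $S_X$. Set $Y'=(Z/M_W)^\theta$, and let $X'$ be the normalization of $X \times_Y Y'$.

Since $M_W+\ker\varepsilon=M$, the curve $X'$ is geometrically the quotient of $Z$ by $M_W \cap \ker\varepsilon$. So it is an $A$-curve with $X'/A=Y'$. The inertia groups meet $\ker\varepsilon$ trivially, so $X' \to X$ is \'etale, of degree $|M/M_W|$.

We call the finitely many curves $X'$ obtained in this way the \emph{children} of $X$. Terminal curves have no children.

\begin{lemma}\label{finite}
An $A$-curve of genus at least $2$ has only finitely many descendants.
\end{lemma}

\begin{proof}
First, a child has larger genus than its parent. For this we need $M_W \neq M$. If $g_Y=1$, then $\Lambda$ does not span $M$. If $g_Y=0$ and $M_W=M$, then $\A=W \subset \Lambda$, so $\ell^{b-2} \leq b$. But \eqref{RH} gives $b \geq 5$ for $\ell=2$, $b \geq 4$ for $\ell=3$ and $b \geq 3$ for $\ell \geq 5$. In each case $\ell^{b-2}>b$.

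Next, if $b \geq 7$, every child is terminal. Indeed, the $\gamma_P$ are then distinct. With $e=\dim M_W$, the flat $W$ consists of $\ell^{e-1}$ of them. It cannot contain all of them, since $\ell^{b-2} \neq b$. So its elements are linearly independent, whence $\ell^{e-1} \leq e$ and $|W| \leq 2$. Thus $\gamma_P \notin M_W$ for at least five points $P$. The geometrically Galois cover $Y' \to Y$ ramifies above these points, so $2g_{Y'}-2 \geq |M/M_W|(-2+5/2)>0$.

Finally, a non terminal curve with $b \leq 6$ has genus at most $3\ell-2$, by \eqref{RH}. Hence the number of generations is bounded, and each generation is finite.
\end{proof}

\subsection{Choice of the residue symbols}\label{random}
Let $\mathcal{X}$ be the finite set made of $X_1,\dots,X_q$ and their descendants. We now fix $L$ and $S$. Take $L$ so large that, for every non terminal $X \in \mathcal{X}$:

\smallskip
-- $\Gamma_L$ acts trivially on $M$ and on the non free points of $Z$;

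-- $X_{y_0}$, and all classes in $H^1(k,M)$ unramified outside $S_X$, vanish on $\Gamma_L$.

\smallskip\noindent
Take $S$ containing all the $S_X$, and let $\delta$ be given by lemma \ref{ramsey}.

Let $(s_{ij})$ be an array of size $r$ and let $X \in \mathcal{X}$ be non terminal. A \emph{solution for $X$} is a tuple $(\gamma_1,\dots,\gamma_r) \in \Lambda^r$ such that
\begin{equation}\label{system}
\sum_{j=1}^r \sum_{\sigma \in \Delta} \chi(\sigma)\, s_{ij}(\sigma)\,(\sigma \cdot \gamma_j-\gamma_i)=0 \qquad (i=1,\dots,r).
\end{equation}
The \emph{hull} of a tuple is the affine span of the elements $\sigma \cdot \gamma_j$. It is a flat.

\begin{lemma}\label{array}
There is an array with diagonal $\delta$ such that, for every non terminal $X \in \mathcal{X}$, the hull of every solution for $X$ is contained in $\Lambda$.
\end{lemma}

\begin{proof}
Choose the entries $s_{ij}$ with $i<j$ independently and uniformly in $R$. Fix $X$, a flat $W \not\subset \Lambda$, and a tuple $\gamma \in \Lambda^r$ with hull $W$. Set $d=\dim M$. There is a set $J$ of at most $d$ indices such that $(\gamma_j)_{j \in J}$ already has hull $W$.

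Condition on the entries whose two indices are both in $J$ or both outside $J$. Since $*$ is a bijection, the entries $s_{ij}$ with $i \notin J$ and $j \in J$ remain independent and uniform. For $i \notin J$, the $i$-th equation of \eqref{system} prescribes the value of
$$\sum_{j \in J} \sum_{\sigma \in \Delta} \chi(\sigma)\, s_{ij}(\sigma)\,(\sigma \cdot \gamma_j-\gamma_i).$$
The $\sigma \cdot \gamma_j$ with $j \in J$ span $W$ affinely, and $\gamma_i \in W$. So this sum is uniformly distributed over the direction of $W$, which has $|W|$ elements. These sums are independent for distinct $i \notin J$. Hence $\gamma$ is a solution with probability at most $|W|^{d-r}$.

There are at most $|\Lambda \cap W|^r \leq (|W|-1)^r$ tuples with hull $W$. The probability that one of them is a solution is therefore at most $|W|^d(1-1/|W|)^r$, which tends to $0$ as $r \to \infty$. There are only finitely many pairs $(X,W)$, so a suitable array exists for large $r$.
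\end{proof}

\subsection{End of the proof of theorem \ref{core}}\label{end}
Fix an array $(s_{ij})$ as in lemma \ref{array}. Let $\T$ be any finite set of places outside which all classes in $\C(X)$ are unramified, for all terminal $X \in \mathcal{X}$. By lemma \ref{ramsey}, the array is realized by elements $\pi_1,\dots,\pi_r$ over primes $p_1,\dots,p_r \notin \T$. Set
$$\xi=[a,\pi_1]+\dots+[a,\pi_r].$$
This class is trivial at $S$ and is ramified exactly at $p_1,\dots,p_r$. So it satisfies (2) and (3), and it lies in $\C(X)$ for no terminal $X \in \mathcal{X}$. Enlarging $\T$ gives infinitely many such classes. By lemma \ref{finite}, condition (1) follows from the next statement.

\begin{lemma}
If $X \in \mathcal{X}$ is non terminal and $\xi \in \C(X)$, then $\xi \in \C(X')$ for some child $X'$ of $X$.
\end{lemma}

\begin{proof}
Write $\xi=X_y$ with $y \in U(k)$, and set $\eta=Z_y$. Let $v \notin S_X$. By lemma \ref{local} applied to $Z$, the group $\eta(I_v)$ is zero or one of the lines $\F_\ell\,\gamma_P$. The map $\varepsilon$ is injective on these lines. So, by \eqref{push}, $\eta$ ramifies at $v$ if and only if $\xi$ does, that is, if and only if $v \in \{p_1,\dots,p_r\}$.

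The group $D_{\pi_i} \subset \Gamma_L$ fixes the non free points of $Z$. Lemma \ref{local} therefore gives $\gamma_i \in \Lambda$ with
\begin{equation}\label{line}
\eta(D_{\pi_i}) \subset \F_\ell\,\gamma_i.
\end{equation}
On $I_{\pi_i}$ we have $\varepsilon(\eta)=\xi=\kappa_{\pi_i}\, a$, hence $\eta=\kappa_{\pi_i}\,\gamma_i$. It follows that
$$\eta_0=\eta-\sum_{j=1}^r [\gamma_j,\pi_j]$$
is unramified outside $S_X$. By the choice of $L$, it vanishes on $\Gamma_L$. So \eqref{res} gives
$$\eta(\Fr_{\pi_i})=\sum_{j,\sigma} s_{ij}(\sigma)\,\sigma(\gamma_j)=\sum_{j,\sigma} \chi(\sigma)\, s_{ij}(\sigma)\;\sigma \cdot \gamma_j.$$
By \eqref{line}, this element equals $t\gamma_i$ for some $t \in \F_\ell$. Applying $\varepsilon$ shows that $t=\sum_{j,\sigma}\chi(\sigma)s_{ij}(\sigma)$. Thus $(\gamma_1,\dots,\gamma_r)$ satisfies \eqref{system}, and its hull $W$ is contained in $\Lambda$.

All the $\gamma_j$ lie in $M_W$. So $\eta$ and $\eta_0$ have the same image $\theta$ in $H^1(k,M/M_W)$, and $\theta$ is unramified outside $S_X$. Let $X'$ be the child attached to $(W,\theta)$. Since $\theta=(Z/M_W)_y$, the point $y$ lifts to a $k$-point $y'$ of $Y'=(Z/M_W)^\theta$. The fibre of $X' \to Y'$ at $y'$ is the fibre of $X \to Y$ at $y$. Hence $X'_{y'}=\xi$.
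\end{proof}

\section{Criterion for non parametricity}

\subsection{Finite sets of curves}

\begin{theorem}\label{sets}
Let $H$ be a finite group with a non trivial solvable normal subgroup. Let $k'/k$ be a finite Galois extension which is linearly disjoint from some $H$-extension of $k$. Let $X_1,\dots,X_q$ be $H$-curves, each of which is obstructed if its genus is at most $1$. Then there are infinitely many homomorphisms $\varphi:\Gamma_k \to H$ such that $\varphi(\Gamma_{k'})=H$ and no $X_i^\varphi$ has a free $k$-point.
\end{theorem}

\begin{proof}
We first choose $\varphi_0:\Gamma_k \to H$ with $\varphi_0(\Gamma_{k'})=H$, and a finite set $\Sigma$ of primes. Discard the curves none of whose twists has a $k$-point. If all remaining curves have genus at least $2$, take any such $\varphi_0$ and $\Sigma=\emptyset$. Otherwise (WA/$k$) holds, by proposition \ref{small}(3). Lemma \ref{jordan}(2) then provides $\varphi_0$ and $\Sigma$ such that, for each $X_i$ of genus at most $1$, one has $X_i^{\varphi_0}(k_v)=\emptyset$ for some $v \in \Sigma$. In both cases, add to $\Sigma$ the primes of lemma \ref{jordan}(1).

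As in \cite{KL18}, we now vary $\varphi_0$ while fixing a quotient. The group $H$ has a non trivial elementary abelian normal subgroup $A$. Let $\Gamma_k$ act on $A$ by conjugation through $\varphi_0$. Then each $X_i^{\varphi_0}$ is an $A$-curve. For a cocycle $\xi:\Gamma_k \to A$, the product $\varphi=\xi\varphi_0$ is a homomorphism, and $X_i^\varphi=(X_i^{\varphi_0})^\xi$.

Apply theorem \ref{core} to $\Sigma$ and to the curves $X_i^{\varphi_0}$ of genus at least $2$. For each resulting $\xi$, the homomorphism $\varphi$ is locally conjugate to $\varphi_0$ on $\Sigma$. So $\varphi(\Gamma_{k'})=H$, and $X_i^\varphi(k)=\emptyset$ if $X_i$ has genus at most $1$. The other $X_i^\varphi$ have no $k$-point free for $A$, hence none free for $H$.
\end{proof}

\noindent
\emph{Addendum} \ref{sets}. \emph{The conclusion of theorem \ref{sets} also holds, for every $k'$, if $H \neq \{1\}$ satisfies {\rm(WA/$k$)} and has no non trivial solvable normal subgroup. So theorems \ref{T1} and \ref{T3}{\rm(1)} extend to these groups.}

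\smallskip
Indeed, suppose all abelian subgroups of $H$ are cyclic. Then its Sylow subgroups are cyclic or generalized quaternion. The largest normal subgroup of odd order has cyclic Sylow subgroups, so it is solvable, hence trivial. If the Sylow $2$-subgroups are cyclic, then $H$ is solvable. Otherwise $H$ has a central involution, by the Brauer--Suzuki theorem \cite{BS59}. Both cases are excluded. So $H$ contains some $(\Z/\ell\Z)^2$, and every $H$-curve is obstructed by lemma \ref{obs}(1). Lemma \ref{jordan}(2), applied to larger and larger $k'$, then gives the conclusion. This is essentially the argument of \cite[\S7]{KLN19}.

\subsection{Proof of theorem \ref{T1}}
In case (a), some $X_j$ is linear, so all its twists have infinitely many $k$-points. In case (b), all but finitely many twists of $X$ by $\{\pm 1\}$ have infinitely many $k$-points. In both cases (non $H$-parametricity) fails, by lemma \ref{twist}.

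Now assume that neither (a) nor (b) holds. By lemma \ref{twist}, it suffices to find infinitely many epimorphisms $\varphi:\Gamma_k \to H$ such that none of the finitely many curves $X_j^\varphi$ has a free $k$-point. Theorem \ref{sets}, with $k'=k$, provides them if $X$ has genus at least $2$ or if all the $X_j$ are obstructed. By proposition \ref{small}(1), this covers genus $0$.

There remains the case where $X$ has genus $1$ and some $X_j$ is not obstructed. Let $J$ be the Jacobian of $X$. By proposition \ref{small}(2), we may identify $H$ with the unique subgroup of $\mathrm{Aut}_k(J)$ of order $n=|H| \in \{2,3,4,6\}$. There are infinitely many epimorphisms $\varphi:\Gamma_k \to H$ such that $J^{\varphi^{\pm 1}}$ have rank $0$. For $n \neq 2$ this is proposition \ref{cm}. For $n=2$, some involution in $G$ has a rational fixed point. So $X \simeq J$ is an elliptic curve with $-1 \in G$, and the claim follows from the failure of (b). After discarding finitely many $\varphi$, we may assume that each one ramifies at some prime outside all the sets $S(X_j)$.

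Let $h$ generate $H$ and consider any $j$. If $j(h)$ is a translation, all points of $X_j$ are free, so $X_j^\varphi(k)=\emptyset$ by lemma \ref{local}. Otherwise $j(h)$ has a fixed point, and $j(H)$ acts faithfully on $J$. Then $j(h)$ acts on $J$ as $h^{\pm 1}$, and
$$f_j:X \to J, \qquad x \mapsto [x-j(h)x]$$
is a finite $k$-morphism commuting with $j(H)$. If $x$ is a free $k$-point of $X_j^\varphi$, then $k(x)$ is the fixed field of $\ker\varphi$, and $f_j(x)$ is a $k$-point of $J^{\varphi^{\pm 1}}$. So $f_j(x)$ is a torsion point of $J$ of degree at most $n$ over $k$. By Northcott's theorem there are only finitely many such points. Hence only finitely many $x$, and finitely many $\varphi$, occur. Discarding these ends the proof. \qed

\section{Applications}

\subsection{Proof of theorem \ref{T3}}
In case (1), set $H=G$ and $k'=k$.

In case (2), let $H$ be any non trivial solvable subgroup of $G$. Let $k'/k$ be a finite Galois extension containing the constant fields of all the given extensions. By Shafarevich's theorem for a high power of $H$, some $H$-extension of $k$ is linearly disjoint from $k'$. A specialization of a non regular extension contains its constant field, so it is never linearly disjoint from $k'$.

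In both cases, consider the finitely many $H$-curves $X_j$ coming from the regular members of the given set. By theorem \ref{sets} and lemma \ref{twist}, one of them has genus at most $1$ and is not obstructed. By proposition \ref{small}, either this curve is linear, or $H \simeq \Z/n\Z$ with $\zeta_n \in k$. In the latter case, $t \mapsto \zeta_n t$ makes $\PP^1$ a linear $H$-curve. So $k(T)$ has a generic extension of group $H$. By \cite[theorem 2.5]{DKLN21}, $H$ has a one parameter generic polynomial, and it is cyclic or dihedral of twice odd order. This proves (1).

In case (2), applying this to the Sylow subgroups of $G$ shows that they are cyclic. Hence $G$ is solvable, and we may take $H=G$. \qed

\subsection{Proof of theorem \ref{T2}}
(1) Both kinds of extensions are parametric, by definition and by lemma \ref{twist}. Conversely, let $E/k(T)$ be parametric. Then $G$ is solvable by theorem \ref{T3}(2), so theorem \ref{T1} applies with $H=G$. In case (a), $X$ is a linear $G$-curve and $E/k(T)$ is generic. In case (b), the origin of $X$ lies over a rational branch point. Moving this point to $\infty$ gives $E=k(T)(\sqrt{f(T)})$ with $f$ a separable cubic. The condition on $dY^2=f(T)$ then restates parametricity.

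(2) Every elliptic curve over $\Q$ is modular \cite{BCDT01}. So it has infinitely many quadratic twists of rank $0$, by the non vanishing of twisted $L$-values and Kolyvagin's theorem (see \cite{OS98}). Hence (b) never holds over $\Q$. If $E/\Q(T)$ is parametric, or if it is $G$-parametric and $G$ has a non trivial solvable normal subgroup, then (a) holds with $H=G$. Thus $E/\Q(T)$ is generic, and it is one of the three listed extensions by \cite[corollary 1.3]{DKLN21}. These three are parametric \cite[\S2.3.4]{Leg13}. \qed

\subsection{Failure of the local-global principle}
K\"onig and Legrand \cite{KL21} showed that the local-global principle for specializations fails for many extensions of $\Q(T)$ with enough branch points, in a density sense and under the abc conjecture. Theorem \ref{core} gives unconditional failures in every genus at least $2$.

\begin{corollary}\label{hasse}
Let $E/k(T)$ be a $k$-regular Galois extension of group $G$ and genus at least $2$. Assume that some inertia group contains a normal subgroup $A$ of $G$ of prime order. Then infinitely many $G$-extensions $F/k$ are not specializations of $E/k(T)$, although $Fk_v/k_v$ is a specialization of $Ek_v/k_v(T)$ for every place $v$.
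\end{corollary}

\begin{proof}
By Hilbert's theorem, there is an epimorphism $\varphi_0:\Gamma_k \to G$ with $X^{\varphi_0}(k) \neq \emptyset$. Let $x_0 \in X(\kb)$ be fixed by $A$. Let $k'/k$ be a finite extension such that $\Gamma_{k'}$ fixes $x_0$ and lies in $\ker\varphi_0$.

Let $\Sigma$ contain $S(X)$, the primes where $\varphi_0$ ramifies, and the primes of lemma \ref{jordan}(1) for the extension $k/k$. Let it also contain the primes whose residue field is too small for the Weil bound to give a point on every curve of the same genus as $X$. Apply theorem \ref{core} to the $A$-curves $X_j^{\varphi_0}$ with $j \in \mathrm{Aut}(G)$. As in the proof of theorem \ref{sets}, the resulting $\varphi=\xi\varphi_0$ define infinitely many $G$-extensions which are not specializations.

We check that $X^\varphi(k_v) \neq \emptyset$ for every $v$. If $v \in \Sigma$, then $X^\varphi \simeq X^{\varphi_0}$ over $k_v$. If $v \notin \Sigma$ and $\varphi$ is unramified at $v$, then $X^\varphi$ has good reduction, so the Weil bound and Hensel's lemma give a point. Otherwise $v$ splits completely in $k'$, so $\varphi(\Gamma_v) \subset A$ and $x_0 \in X^\varphi(k_v)$. A smooth curve with one $k_v$-point has infinitely many, hence a free one. The proof of lemma \ref{twist}, over $k_v$, then gives the conclusion.
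\end{proof}

\begin{thebibliography}{DKLN21}

\bibitem[BT26]{BT26} M. Barcau and G. C. \c{T}urca\c{s}, \emph{Quadratic fields and new points on curves}, arXiv:2612.34903.

\bibitem[Bec91]{Bec91} S. Beckmann, \emph{On extensions of number fields obtained by specializing branched coverings}, J. Reine Angew. Math. 419 (1991).

\bibitem[BS59]{BS59} R. Brauer and M. Suzuki, \emph{On finite groups of even order whose 2-Sylow group is a quaternion group}, Proc. Nat. Acad. Sci. USA 45 (1959).

\bibitem[BCDT01]{BCDT01} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \emph{On the modularity of elliptic curves over $\Q$: wild 3-adic exercises}, J. Amer. Math. Soc. 14 (2001).

\bibitem[Cam97]{Cam97} P. J. Cameron, \emph{The random graph}, in The Mathematics of Paul Erd\H{o}s II, Springer, 1997.

\bibitem[D\`eb99]{Deb99} P. D\`ebes, \emph{Galois covers with prescribed fibers: the Beckmann-Black problem}, Ann. Scuola Norm. Sup. Pisa 28 (1999).

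\bibitem[DKLN21]{DKLN21} P. D\`ebes, J. K\"onig, F. Legrand and D. Neftin, \emph{On parametric and generic polynomials with one parameter}, J. Pure Appl. Algebra 225 (2021); arXiv:2102.07465.

\bibitem[DLN17]{DLN17} C. Demarche, G. Lucchini Arteche and D. Neftin, \emph{The Grunwald problem and approximation properties for homogeneous spaces}, Ann. Inst. Fourier 67 (2017).

\bibitem[DD09]{DD09} T. Dokchitser and V. Dokchitser, \emph{Elliptic curves with all quadratic twists of positive rank}, Acta Arith. 137 (2009).

\bibitem[Fal83]{Fal83} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem[FIMR13]{FIMR13} J. Friedlander, H. Iwaniec, B. Mazur and K. Rubin, \emph{The spin of prime ideals}, Invent. Math. 193 (2013).

\bibitem[HB93]{HB93} D. R. Heath-Brown, \emph{The size of Selmer groups for the congruent number problem}, Invent. Math. 111 (1993).

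\bibitem[KL18]{KL18} J. K\"onig and F. Legrand, \emph{Non-parametric sets of regular realizations over number fields}, J. Algebra 497 (2018); arXiv:1612.06577.

\bibitem[KL21]{KL21} J. K\"onig and F. Legrand, \emph{Density results for specialization sets of Galois covers}, J. Inst. Math. Jussieu 20 (2021); arXiv:1904.05051.

\bibitem[KLN19]{KLN19} J. K\"onig, F. Legrand and D. Neftin, \emph{On the local behaviour of specializations of function field extensions}, Int. Math. Res. Not. (2019); arXiv:1709.03094.

\bibitem[KN21]{KN21} J. K\"onig and D. Neftin, \emph{The Hilbert-Grunwald specialization property over number fields}, arXiv:2112.15467.

\bibitem[KN22]{KN22} J. K\"onig and D. Neftin, \emph{The local dimension of a finite group over a number field}, Trans. Amer. Math. Soc. 375 (2022); arXiv:2007.05383.

\bibitem[Leg13]{Leg13} F. Legrand, \emph{Parametric Galois extensions}, arXiv:1310.6682.

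\bibitem[MR10]{MR10} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010).

\bibitem[Mil06]{Mil06} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, 2006.

\bibitem[NSW08]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[OS98]{OS98} K. Ono and C. Skinner, \emph{Non-vanishing of quadratic twists of modular $L$-functions}, Invent. Math. 134 (1998).

\end{thebibliography}

\end{document}
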